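\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,enumitem}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\formt}{\mathbf{t}}
\newcommand{\forma}{\mathbf{a}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ls}{\operatorname{span}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\app}{\sigma_{\mathrm{ap}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
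\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=9mm}

\begin{document}
\title[Numerical Ranges and Optimal Spectral Enclosures]{Numerical Ranges and Optimal Spectral Enclosures for Holomorphic Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the spectrum of a holomorphic operator function is contained in the closure of its numerical range. For families of bounded or m-sectorial operators this is the case if and only if the resolvent set is non-empty or this closure is the whole parameter domain. In particular, the derivative condition and the constant domain in a theorem of Gerhat and Tretter are not needed. For arbitrary holomorphic families of closed operators the boundary of the spectrum is always enclosed. We also find the optimal condition for block numerical ranges of bounded $n\times n$ operator matrix functions; here a non-empty resolvent set suffices for $n\le2$, but not for $n\ge3$. Finally, we show that the boundary of the spectrum of an unbounded operator matrix lies in the closure of its block numerical range, without any dominance assumption.
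\end{abstract}

\maketitle

\section{Introduction}

The numerical range is a basic tool for locating the spectrum of an eigenvalue problem that is non-linear in the spectral parameter, see \cite[\S\,26]{Markus}. For a family $T(\lambda)$, $\lambda\in\Omega\subseteq\C$, of linear operators in a Hilbert space $\Hh$, spectrum, resolvent set and numerical range are given by
\begin{gather*}
\sigma(T):=\{\lambda\in\Omega:0\in\sigma(T(\lambda))\},\qquad \rho(T):=\Omega\setminus\sigma(T),\\
W(T):=\{\lambda\in\Omega:0\in W(T(\lambda))\},
\end{gather*}
and the approximate point spectrum $\app(T)$ is defined analogously. The set $W(T)$ consists of the zeros of the scalar functions $(T(\cdot)f,f)$, $f\neq0$, and so it contains all eigenvalues. However, the spectral inclusion
\begin{equation}\label{eq:incl}
\sigma(T)\subseteq\overline{W(T)}
\end{equation}
may fail even for bounded holomorphic families. If $A>0$ is injective but not invertible, then $T(\lambda)=\lambda A$ has $W(T)=\{0\}$ and $\sigma(T)=\C$, cf.\ \cite[Ex.~2.6]{GT}.

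The classical sufficient condition for \eqref{eq:incl} in the bounded holomorphic case is that $0\notin\overline{W(T(\mu))}$ for some $\mu\in\Omega$, see \cite[Thm.~26.6]{Markus}. Gerhat and Tretter \cite{GT} treated unbounded families by means of the pseudo numerical range
\[
W_\Psi(T)=\big\{\lambda\in\Omega:0\in\overline{W(T(\lambda))}\big\}.
\]
Their first main result \cite[Thm.~3.3]{GT} concerns a holomorphic form family $\formt$ of type (a) and the associated operator family $T$ of type (B). It states that if
\begin{equation}\label{eq:GT}
0\notin\overline{W\big(\formt^{(m)}(\mu)|_{\Dd}\big)}\quad\text{for some $m\in\N_0$, $\mu\in\Omega$ and some core $\Dd$ of $\formt(\mu)$,}
\end{equation}
then $\sigma(T)\subseteq W_\Psi(T)=\overline{W(\formt)}$, and that $\overline{W(\formt)}$ may be replaced by $\overline{W(T)}$ if $\dom T(\lambda)$ is constant. Condition \eqref{eq:GT} asks for uniform definiteness, and it fails already for simple indefinite linear pencils, see Example~\ref{ex:pencil}.

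In our first main result we replace these assumptions by a necessary and sufficient one. Let $T$ be any holomorphic family in the sense of Kato such that $\sigma(T(\lambda))\subseteq\overline{W(T(\lambda))}$ for $\lambda\in\Omega$; this includes all families of bounded or m-sectorial operators, whose domains and form domains may vary. Then
\begin{equation}\label{eq:main}
\sigma(T)\subseteq\overline{W(T)}\quad\iff\quad\rho(T)\neq\emptyset\ \text{ or }\ \overline{W(T)}=\Omega,
\end{equation}
see Theorem~\ref{thm:main}. Thus a single resolvent point, which may lie inside $W(T)$, is enough. To our knowledge this is new also for bounded families. For \emph{every} holomorphic family of closed operators we prove that
\[
\partial\sigma(T)\subseteq\overline{W(T)},
\]
and for families of type (A) with $\rho(T)\ne\emptyset$ that $\app(T)\subseteq\overline{W(T)}$. For families of type (B) we show, in addition, that the equality $W_\Psi(T)=\overline{W(T)}$ in \cite[Thm.~3.3]{GT} does not require a constant domain, see Theorem~\ref{thm:B}.

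The closest earlier results without uniform definiteness that we know of are the invariance theorems for Nevanlinna families of Derkach, Hassi and Malamud \cite{DHM}, by which $0\in\rho(T(\lambda))$ holds for all or for no $\lambda$ in the upper half-plane. There all numerical ranges $W(T(\lambda))$ lie in one fixed half-plane. In our situation the half-plane depends on $\lambda$, a priori not even continuously, and the information has to be carried across $W(T)$. As in \cite{Markus,GT} we use the theorems of Montel and Hurwitz, but we apply them to determinants of compressions and not only to quadratic forms. Unbounded families are reduced to bounded ones by a holomorphic choice of values of their quadratic forms.

Our second main result concerns the block numerical range $W^n(\Ll)$ of a holomorphic family $\Ll$ of bounded $n\times n$ operator matrices. Radl, Tretter and Wagenhofer \cite{RTW} proved $\sigma(\Ll)\subseteq\overline{W^n(\Ll)}$ provided that $0\notin\overline{W^n(\Ll(\mu))}$ for some $\mu$; for recent related results on linear pencils and linear relations see \cite{AGKTW}. We show that
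\[
\sigma(\Ll)\subseteq\overline{W^n(\Ll)}\quad\iff\quad\rho(\Ll)\not\subseteq W^n(\Ll)\ \text{ or }\ \overline{W^n(\Ll)}=\Omega,
\]
see Theorem~\ref{thm:block}. The exact analogue of \eqref{eq:main} is true for $n=2$ and false for all $n\ge3$.

For an unbounded operator matrix $\Aa$, the inclusion $\app(\Aa)\subseteq\overline{W^n(\Aa)}$ is known under dominance assumptions of order $0$, see \cite{Tretter,RT}, and it is false in general, see \cite[Ex.~4.5]{GT}. In \cite[Sect.~5]{GT} arbitrary dominance orders were admitted for $n=2$, with enclosures in terms of pseudo numerical ranges. We prove that, without any dominance assumption,
\[
\partial\sigma(\Aa)\subseteq\overline{W^n(\Aa)},
\]
see Theorem~\ref{thm:unbdd}. Hence every component of $\C\setminus\overline{W^n(\Aa)}$ that contains one resolvent point is free of spectrum.

In Section~\ref{sec:outside} we study holomorphic families near points outside $\overline{W(T)}$. Section~\ref{sec:encl} contains the spectral enclosures by numerical ranges and examples showing their sharpness. Bounded operator matrix functions are treated in Section~\ref{sec:block} and unbounded operator matrices in Section~\ref{sec:unbdd}.

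In what follows, all Hilbert spaces are complex and non-zero, scalar products are linear in the first entry and $\Omega\subseteq\C$ is open and connected. Closures and boundaries of sets of parameters $\lambda$ are taken relative to $\Omega$.

\section{Holomorphic families outside their numerical range}
\label{sec:outside}

In this section we show that a spectral point outside $\overline{W(T)}$ forces a degeneracy of $T$ on all of $\Omega$.

Following \cite[Sect.~VII.1.2]{Kato}, a family $T$ of closed operators in $\Hh$ is called \emph{holomorphic} if each point of $\Omega$ lies in an open disc $D\subseteq\Omega$ on which there is a \emph{chart}. By this we mean a Banach space $Z$ and holomorphic functions $U,V:D\to L(Z,\Hh)$ such that $U(\lambda)$ maps $Z$ bijectively onto $\dom T(\lambda)$ and $T(\lambda)U(\lambda)=V(\lambda)$. Since $T(\lambda)$ is closed, the open mapping theorem gives
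\begin{equation}\label{eq:norms}
c^{-1}\norm{z}^2\le\norm{U(\lambda)z}^2+\norm{V(\lambda)z}^2\le c\norm{z}^2,\quad z\in Z,
\end{equation}
with $c>0$ locally uniform in $\lambda$. Further, $\zeta\in\rho(T(\lambda))$ if and only if $V(\lambda)-\zeta U(\lambda)$ is bijective. So the set of these $(\lambda,\zeta)$ is open, and on it $(T(\lambda)-\zeta)^{-1}=U(\lambda)(V(\lambda)-\zeta U(\lambda))^{-1}$ is holomorphic in both variables.

A family of closed operators is of \emph{type} (A) if its domain is constant and $T(\cdot)f$ is holomorphic for all $f$ in this domain. A family $\formt$ of densely defined closed sectorial forms is of \emph{type} (a) if its domain is constant and $\formt(\cdot)[f]$ is holomorphic for all $f$ in this domain; the family of associated m-sectorial operators is then of \emph{type} (B). Families of type (A) and (B) are holomorphic, see \cite[Sect.~VII.2.1, Thm.~VII.4.2]{Kato}.

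\begin{defi}
For a holomorphic family $T$, $\lambda\in\Omega$ and $x\in\Hh$, let
\[
\delta_T(\lambda,x):=\sup\big\{\abs{(T(\lambda)f,x)}:f\in\dom T(\lambda),\ \norm{f}^2+\norm{T(\lambda)f}^2\le1\big\}.
\]
We call $T$ \emph{degenerate} if there are unit vectors $x_k\in\Hh$, $k\in\N$, such that $\delta_T(\lambda,x_k)\to0$, $k\to\infty$, for every $\lambda\in\Omega$.
\end{defi}

For bounded families this means that $T(\lambda)^*x_k\to0$ for all $\lambda$, with one sequence for all $\lambda$; related notions of singularity for linear pencils are studied in \cite{MMW}. A degenerate family has $\rho(T)=\emptyset$, as one sees by choosing $f$ to be a multiple of $T(\mu)^{-1}x_k$ if $\mu\in\rho(T)$.

\begin{lem}\label{lem:cont}
Let $T$ be holomorphic and let $\{x_k\}_k\subseteq\Hh$ be bounded. If $\delta_T(\lambda,x_k)\to0$ for all $\lambda$ in a non-empty open subset of $\Omega$, then this holds for all $\lambda\in\Omega$.
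\end{lem}

\begin{proof}
Let $\Omega_0$ be the interior of the set of all $\lambda$ with $\delta_T(\lambda,x_k)\to0$, and let $D$ be a disc with a chart such that $D\cap\Omega_0\ne\emptyset$. For any bounded sequence $\{z_k\}_k\subseteq Z$, the holomorphic functions $(V(\cdot)z_k,x_k)$ are locally bounded on $D$ and tend to $0$ on $D\cap\Omega_0$. By Vitali's theorem they tend to $0$ on $D$. In view of \eqref{eq:norms}, this means that $D\subseteq\Omega_0$. Hence $\Omega_0$ is open and closed in $\Omega$.
\end{proof}

We will use the theorems of Montel and Hurwitz in the following form.

\begin{lem}\label{lem:hurwitz}
Let $\{\varphi_k\}_k$ be a locally bounded sequence of holomorphic functions on $\Omega$, and let $D\subseteq\Omega$ be an open disc on which each $\varphi_k$ is either zero-free or identically zero. If $\varphi_k(\lambda_0)\to0$ for some $\lambda_0\in D$, then $\varphi_k\to0$ locally uniformly on $\Omega$.
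\end{lem}

\begin{proof}
Every locally uniform limit of a subsequence vanishes at $\lambda_0$, hence on $D$ by Hurwitz' theorem, and hence on $\Omega$. Now apply Montel's theorem.
\end{proof}

The next proposition settles the bounded case.

\begin{prop}\label{prop:bdd}
Let $B$ be a holomorphic family of bounded operators on $\Omega$ and $\lambda_0\in\Omega\setminus\overline{W(B)}$. If $\{f_k\}_k$ is a bounded sequence with $B(\lambda_0)f_k\to0$, then
\[
B(\lambda)f_k\to0\quad\text{and}\quad B(\lambda)^*f_k\to0\quad\text{for all }\lambda\in\Omega.
\]
\end{prop}

\begin{proof}
Let $D\subseteq\Omega\setminus W(B)$ be an open disc containing $\lambda_0$. Fix $\mu\in D$, set $g_k:=B(\mu)f_k$ and
\[
\varphi_k(\lambda):=(B(\lambda)f_k,f_k),\qquad
\Delta_k(\lambda):=\det\begin{pmatrix}(B(\lambda)f_k,f_k)&(B(\lambda)g_k,f_k)\\(B(\lambda)f_k,g_k)&(B(\lambda)g_k,g_k)\end{pmatrix}.
\]
If $f_k$, $g_k$ are linearly dependent, then $\Delta_k\equiv0$. Otherwise $\Delta_k$ is zero-free on $D$, because $\Delta_k(\lambda)=0$ yields a non-zero $u\in\ls\{f_k,g_k\}$ with $(B(\lambda)u,u)=0$. Likewise, $\varphi_k$ is identically zero or zero-free on $D$. Both sequences tend to $0$ at $\lambda_0$. By Lemma~\ref{lem:hurwitz} they tend to $0$ at $\mu$, and therefore
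\begin{equation}\label{eq:product}
(g_k,B(\mu)^*f_k)\,\norm{g_k}^2=(B(\mu)g_k,f_k)(B(\mu)f_k,g_k)\to0.
\end{equation}
Since $W(B(\mu))$ is convex and does not contain $0$, there is $\theta\in\R$ with $X:=\re(\e^{\ii\theta}B(\mu))\ge0$. Then $\norm{Xf_k}^2\le\norm{X}\,\abs{\varphi_k(\mu)}\to0$, i.e.
\[
B(\mu)^*f_k+\e^{2\ii\theta}g_k\to0.
\]
Inserting this into \eqref{eq:product}, we obtain $\norm{g_k}^4\to0$. Thus the claim holds at every $\mu\in D$. It extends to $\Omega$ by Vitali's theorem, applied to $(B(\cdot)f_k,y_k)$ and $(B(\cdot)y_k,f_k)$ for arbitrary bounded sequences $\{y_k\}_k$.
\end{proof}

We call a closed operator $A$ \emph{rotated m-accretive} if $\e^{\ii\theta}A$ is m-accretive for some $\theta\in\R$. Recall from \cite[Thm.~V.3.2]{Kato} that a connected open subset of $\C\setminus\overline{W(A)}$ which meets $\rho(A)$ is contained in $\rho(A)$. Together with the convexity of $W(A)$, this shows that
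\begin{equation}\label{eq:rot}
\begin{gathered}
\text{if $0\notin W(A)$, and if $0\in\rho(A)$ or $\sigma(A)\subseteq\overline{W(A)}$,}\\
\text{then $A$ is rotated m-accretive.}
\end{gathered}
\end{equation}
For a holomorphic family $T$ we consider the sets
\[
\Gamma(\lambda):=\{(T(\lambda)f,f):f\in\dom T(\lambda),\ f\neq0\},\quad\lambda\in\Omega.
\]
By the convexity of $W(T(\lambda))$, the set $\Gamma(\lambda)$ is closed under addition and under multiplication by positive numbers, and $0\in\Gamma(\lambda)$ if and only if $\lambda\in W(T)$. If the domain of $T$ varies, there is no obvious holomorphic function with values in these cones. The following lemma provides one.

\begin{lem}\label{lem:section}
Let $T$ be holomorphic, $\lambda_0\in\Omega\setminus W(T)$, and let $T(\lambda_0)$ be rotated m-accretive. Then there is a holomorphic function $\psi$ in a neighbourhood of $\lambda_0$ such that
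\[
\psi(\lambda)\in\Gamma(\lambda),\qquad-\psi(\lambda)\in\rho(T(\lambda)).
\]
\end{lem}

\begin{proof}
Let $\e^{\ii\theta}T(\lambda_0)$ be m-accretive. Since $0\notin\Gamma(\lambda_0)$, either $\Gamma(\lambda_0)$ contains two numbers that are linearly independent over $\R$, or it is a ray.

In the first case we choose a chart and $z_1,z_2\in Z$ such that the continuous functions $q_j(\lambda):=(V(\lambda)z_j,U(\lambda)z_j)\in\Gamma(\lambda)$ have $\R$-linearly independent values at $\lambda_0$. For $\lambda$ near $\lambda_0$, the constant $\psi:=q_1(\lambda_0)+q_2(\lambda_0)$ is a linear combination of $q_1(\lambda)$, $q_2(\lambda)$ with positive coefficients, and so $\psi\in\Gamma(\lambda)$. The numbers $\re(\e^{\ii\theta}q_j(\lambda_0))$ are non-negative and not both $0$. Hence $\re(\e^{\ii\theta}\psi)>0$, so that $-\psi\in\rho(T(\lambda))$ for $\lambda=\lambda_0$ and thus for $\lambda$ near $\lambda_0$.

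In the second case we may assume that $\Gamma(\lambda_0)=(0,\infty)$, after multiplying $T$ by a constant. Set $S:=T(\lambda_0)$. The connected set $\C\setminus[0,\infty)$ meets $\rho(S)$, so $-1\in\rho(S)$, and $(S+1)^{-1}$ is self-adjoint because its quadratic form is real. Fix $y\in\Hh\setminus\{0\}$, let $u_0:=(S+1)^{-1}y$ and define
\[
h(\lambda,z):=z\big((T(\lambda)+z)^{-1}y,y\big)
\]
near $(\lambda_0,1)$. Then
\[
\gamma:=h(\lambda_0,1)=(u_0,y)>0,\qquad\partial_zh(\lambda_0,1)=(u_0,y)-\norm{u_0}^2=(Su_0,u_0)>0.
\]
By the implicit function theorem there is a holomorphic $\psi$ near $\lambda_0$ with $\psi(\lambda_0)=1$, $-\psi(\lambda)\in\rho(T(\lambda))$ and $h(\lambda,\psi(\lambda))=\gamma$. The vector $u(\lambda):=(T(\lambda)+\psi(\lambda))^{-1}y$ satisfies $(u(\lambda),y)=\gamma/\psi(\lambda)$, and hence
\[
(T(\lambda)u(\lambda),u(\lambda))=(y,u(\lambda))-\psi(\lambda)\norm{u(\lambda)}^2=\psi(\lambda)\Big(\frac{\gamma}{\abs{\psi(\lambda)}^2}-\norm{u(\lambda)}^2\Big).
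\]
The last factor is real, continuous and equal to $(Su_0,u_0)>0$ at $\lambda_0$. Therefore $\psi(\lambda)\in\Gamma(\lambda)$ for $\lambda$ near $\lambda_0$.
\end{proof}

\begin{prop}\label{prop:key}
Let $T$ be holomorphic and $\lambda_0\in\sigma(T)\setminus\overline{W(T)}$. If $T(\lambda_0)$ is rotated m-accretive, then $T$ is degenerate.
\end{prop}

\begin{proof}
Let $D\subseteq\Omega\setminus W(T)$ be an open disc around $\lambda_0$ on which a function $\psi$ as in Lemma~\ref{lem:section} is defined; note that $\psi$ is zero-free there. Then
\[
B(\lambda):=T(\lambda)(T(\lambda)+\psi(\lambda))^{-1}=I-\psi(\lambda)(T(\lambda)+\psi(\lambda))^{-1},\quad\lambda\in D,
\]
is a holomorphic family of bounded operators. For $x\ne0$ and $u:=(T+\psi)^{-1}x$ we have, omitting the argument $\lambda$,
\[
(Bx,x)=(Tu,Tu+\psi u)=\overline{\psi}\,\Big((Tu,u)+\frac{\norm{Tu}^2}{\abs{\psi}^2}\,\psi\Big)\in\overline{\psi}\,\Gamma.
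\]
Hence $W(B)=\emptyset$. In particular, $B(\lambda_0)^*$ is injective, so $B(\lambda_0)$ has dense range. Since $T(\lambda_0)$ is not bijective, neither is $B(\lambda_0)$. Thus there are unit vectors $x_k$ with $B(\lambda_0)x_k\to0$, and Proposition~\ref{prop:bdd} gives $B(\lambda)^*x_k\to0$ for $\lambda\in D$. From $T=B(T+\psi)$ we obtain
\[
\delta_T(\lambda,x_k)\le(1+\abs{\psi(\lambda)})\norm{B(\lambda)^*x_k}\to0,\quad\lambda\in D,
\]
and the claim follows from Lemma~\ref{lem:cont}.
\end{proof}

\section{Spectral enclosure via numerical range}
\label{sec:encl}

In this section we prove our first main result and compare the closure of the numerical range with the pseudo numerical range.

\begin{thm}\label{thm:main}
Let $T$ be a holomorphic family of closed operators in $\Hh$.
\begin{enumerate}
\item We have $\partial\sigma(T)\subseteq\overline{W(T)}$, i.e.\ each component of $\Omega\setminus\overline{W(T)}$ is contained either in $\rho(T)$ or in $\sigma(T)$.
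\item If $\sigma(T(\lambda))\subseteq\overline{W(T(\lambda))}$ for all $\lambda\in\Omega$, then the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\sigma(T)\subseteq\overline{W(T)}$;
\item $\rho(T)\neq\emptyset$ or $\overline{W(T)}=\Omega$;
\item $T$ is not degenerate or $\overline{W(T)}=\Omega$.
\end{enumerate}
\item If $T$ is of type \textnormal{(A)} and not degenerate, e.g.\ if $\rho(T)\ne\emptyset$, then
\[
\app(T)\subseteq\overline{W(T)}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item For $T(\lambda)=A-\lambda$, claim (i) is the classical fact recalled before \eqref{eq:rot}. The assumption in (ii) holds if the values of $T$ are bounded, self-adjoint or m-sectorial. In particular, (ii) applies to all families of type (B), and also to problems with $\lambda$-dependent boundary conditions such as \cite[Ex.~2.9]{GT}, which are not of type (B).
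\item In \cite[Thm.~3.5]{GT} the inclusion in (iii) is proved under the analogue of \eqref{eq:GT} for $T^{(m)}(\mu)$. This case is covered by the proof below as well. Indeed, if the inclusion fails, the proof gives unit vectors $f_k$ with $(T(\cdot)f_k,f_k)\to0$ locally uniformly, and then all derivatives tend to $0$, too.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \textnormal{\ref{thm:main}}]
(ii) The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear. If (a) fails, then $\overline{W(T)}\neq\Omega$, and $T$ is degenerate by \eqref{eq:rot} and Proposition~\ref{prop:key}.

(i) Assume that $\lambda_0\in\partial\sigma(T)\setminus\overline{W(T)}$. Then $\lambda_0\in\sigma(T)$, and there are $\lambda_k\in\rho(T)\setminus W(T)$ with $\lambda_k\to\lambda_0$. By \eqref{eq:rot} there are $\theta_k\in[0,2\pi]$ such that $\e^{\ii\theta_k}T(\lambda_k)$ is m-accretive, and we may assume that $\theta_k\to\theta$. In a chart around $\lambda_0$ we have $\re\e^{\ii\theta_k}(V(\lambda_k)z,U(\lambda_k)z)\ge0$ for $z\in Z$. Letting $k\to\infty$, we see that $\e^{\ii\theta}T(\lambda_0)$ is accretive. Moreover, the operators
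\[
\Phi_k:=\e^{\ii\theta_k}V(\lambda_k)+U(\lambda_k):Z\to\Hh
\]
are bijective, and \eqref{eq:norms} yields
\[
\norm{\Phi_kz}^2\ge\norm{V(\lambda_k)z}^2+\norm{U(\lambda_k)z}^2\ge c^{-1}\norm{z}^2.
\]
So their inverses are uniformly bounded, and their norm limit $\e^{\ii\theta}V(\lambda_0)+U(\lambda_0)$ is bijective. Hence $\e^{\ii\theta}T(\lambda_0)$ is m-accretive. By Proposition~\ref{prop:key}, $T$ is degenerate, which contradicts $\lambda_k\in\rho(T)$.

(iii) Assume that $\lambda_0\in\app(T)\setminus\overline{W(T)}$. Let $Z$ be the common domain of $T$, which is a Hilbert space with the graph norm of $T(\lambda_0)$, and let $E:Z\to\Hh$ be the embedding. Then $T$ defines a holomorphic function $V:\Omega\to L(Z,\Hh)$, see \cite[Sect.~VII.2.1]{Kato}. The bounded holomorphic family $B:=E^*V$ in $Z$ satisfies $(B(\lambda)f,g)_Z=(T(\lambda)f,g)$, and so $W(B)=W(T)$. Choose $f_k\in Z$ with $\norm{f_k}_{\Hh}=1$ and $T(\lambda_0)f_k\to0$. Then $\{f_k\}_k$ is bounded in $Z$ and $B(\lambda_0)f_k\to0$. Proposition~\ref{prop:bdd} shows that $V(\lambda)^*Ef_k=B(\lambda)^*f_k\to0$ for all $\lambda\in\Omega$. By \eqref{eq:norms}, $T$ is degenerate.
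\end{proof}

Now let $\formt$ be of type (a) with associated family $T$ of type (B), and let $W(\formt):=\{\lambda\in\Omega:0\in W(\formt(\lambda))\}$. By \cite[Cor.~2.4, Thm.~2.8]{GT} we always have
\begin{equation}\label{eq:chain}
\overline{W(T)}\subseteq\overline{W(\formt)}\subseteq W_\Psi(T)=\big\{\lambda\in\Omega:0\in\overline{W(\formt(\lambda))}\big\}.
\end{equation}
Theorem~\ref{thm:main} encloses the spectrum in the smallest of these sets. The next theorem shows that all three sets coincide unless the largest one is $\Omega$.

\begin{thm}\label{thm:B}
Let $\formt$ be a holomorphic form family of type \textnormal{(a)} with associated operator family $T$ of type \textnormal{(B)}. Suppose that there are no unit vectors $f_k$ in the domain of $\formt$ such that $\formt(\cdot)[f_k]\to0$ locally uniformly on $\Omega$. Then
\[
\sigma(T)\subseteq W_\Psi(T)=\overline{W(\formt)}=\overline{W(T)}.
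\]
The assumption is satisfied if $W_\Psi(T)\neq\Omega$, and also if \eqref{eq:GT} holds.
\end{thm}

\begin{proof}
Since $T(\lambda)$ is m-sectorial, $\sigma(T)\subseteq W_\Psi(T)$. In view of \eqref{eq:chain}, we have to exclude that there is $\lambda_0\in W_\Psi(T)\setminus\overline{W(T)}$.

Choose $c>0$ with $\re\formt(\lambda_0)+c\ge1$, let $Z$ be the domain of $\formt$ with the scalar product $\re\formt(\lambda_0)+c$, and let $E:Z\to\Hh$ be the embedding. There is a holomorphic function $L:\Omega\to L(Z)$ with $(L(\lambda)f,g)_Z=(\formt(\lambda)+c)[f,g]$, see \cite[Sect.~VII.4.2]{Kato}. Since $\re L(\lambda_0)=I$, the operator $L(\lambda)$ is invertible with $\norm{L(\lambda)^{-1}}\le2$ for $\lambda$ near $\lambda_0$.

As $\lambda_0\in W_\Psi(T)$, there are $f_k\in Z$ with $\norm{f_k}_\Hh=1$ and $\formt(\lambda_0)[f_k]\to0$. They are bounded in $Z$, so we may assume that $\formt(\cdot)[f_k]$ converges locally uniformly to a holomorphic function $\varphi$. Then $\varphi(\lambda_0)=0$, and $\varphi\not\equiv0$ by assumption. Choose a closed disc $\overline D\subseteq\Omega\setminus W(T)$ around $\lambda_0$ on which $\norm{L(\lambda)^{-1}}\le2$ and on whose boundary $\varphi$ has no zeros. Fix $f:=f_k$ with $\abs{\formt(\cdot)[f]-\varphi}<\abs{\varphi}/2$ on $\partial D$.

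The vector $f$ need not belong to $\dom T(\lambda)$, so we approximate it by a continuous family of vectors that do. Let $\varepsilon\in(0,1/2)$. Since $E$ is injective, $E^*$ has dense range in $Z$. Using a partition of unity on $\overline D$, we find a continuous function $y:\overline D\to\Hh$ with $\norm{E^*y(\lambda)-L(\lambda)f}_Z<\varepsilon$. Then $u(\lambda):=L(\lambda)^{-1}E^*y(\lambda)$ is continuous in $Z$ and $\norm{u(\lambda)-f}_Z\le2\varepsilon$; in particular, $u(\lambda)\neq0$. Moreover, $(\formt(\lambda)+c)[u(\lambda),g]=(y(\lambda),g)$ for all $g\in Z$, whence $u(\lambda)\in\dom T(\lambda)$. For small $\varepsilon$, the continuous function
\[
q(\lambda):=\formt(\lambda)[u(\lambda)]=(T(\lambda)u(\lambda),u(\lambda)),\quad\lambda\in\overline D,
\]
satisfies $\abs{q-\varphi}<\abs{\varphi}$ on $\partial D$. So $q|_{\partial D}$ has the same winding number around $0$ as $\varphi|_{\partial D}$, which is positive. Hence $q$ has a zero in $D$. This contradicts $D\cap W(T)=\emptyset$.

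Finally, suppose that $\formt(\cdot)[f_k]\to0$ locally uniformly for unit vectors $f_k$. Then $W_\Psi(T)=\Omega$ and $\formt^{(m)}(\mu)[f_k]\to0$ for all $m$ and $\mu$. Since $\formt^{(m)}(\mu)$ is bounded in $Z$ and every core of $\formt(\mu)$ is dense in $Z$, condition \eqref{eq:GT} fails.
\end{proof}

In the following examples Theorem~\ref{thm:main} applies, whereas the pseudo numerical range gives no information.

\begin{exple}\label{ex:pencil}
\begin{enumerate}
\item Let $K:=\diag(1/j:j\in\N)$ in $\ell^2(\N)$ and
\[
T(\lambda):=\begin{pmatrix}\lambda K&I\\I&\lambda K\end{pmatrix},\quad\lambda\in\C.
\]
For $f_j:=(e_j,0)$ we have $(T(\lambda)f_j,f_j)=\lambda/j\to0$. So $W_\Psi(T)=\C$, and \eqref{eq:GT} fails for all $m$ and $\mu$. On the other hand, $0\in\rho(T)$ and $\sigma(T)=\Z\setminus\{0\}\subseteq W(T)=\R$.
\item Let $A$ be an unbounded self-adjoint operator which is bounded from below, has compact resolvent and has a negative eigenvalue, and let $\forma$ be its form. Choose a unit vector $f\in\dom\forma\setminus\dom A$ with $\forma[f]=0$, and consider the constant family $T(\lambda):=A+\ii(I-(\cdot,f)f)$. Then $\im(T(\lambda)g,g)>0$ for all non-zero $g\in\dom A$. Hence $\sigma(T)=W(T)=\emptyset$, while $W(\formt)=W_\Psi(T)=\Omega$. So the assumption in Theorem~\ref{thm:B} cannot be replaced by $\rho(T)\neq\emptyset$.
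\end{enumerate}
\end{exple}

The next example shows that the assumption on the values of $T$ in Theorem~\ref{thm:main}~(ii) and the restriction to type (A) in (iii) cannot be omitted.

\begin{exple}
For $k\in\N$ and $\lambda\in\C$, define $T_k(\lambda)$ in $\C\oplus L^2(\R_+)$ by
\begin{align*}
T_k(\lambda)(s,g)&:=\big((k^{-1}+(\lambda-1)^2)s,\,-g'+\lambda g\big),\\
\dom T_k(\lambda)&:=\{(s,g)\in\C\oplus H^1(\R_+):g(0)=2(\lambda-1)s\}.
\end{align*}
The map $(s,h)\mapsto(s,h+2(\lambda-1)s\e^{-x})$ on $\C\oplus H^1_0(\R_+)$ gives a chart for $T_k$ with bounds uniform in $k$. Hence $T:=\bigoplus_kT_k$ is holomorphic on $\C$. Solving $-g'-g=h$ with prescribed $g(0)$ shows that $-1\in\rho(T)$. Integration by parts gives
\[
\re\big(T_k(\lambda)(s,g),(s,g)\big)=\big(k^{-1}+\re(\lambda-1)^2+2\abs{\lambda-1}^2\big)\abs{s}^2+\re\lambda\,\norm{g}^2,
\]
so $W(T)$ does not meet the open right half-plane. However, $T_k(1)(1,0)=(k^{-1},0)$, and thus $1\in\app(T)\setminus\overline{W(T)}$.
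\end{exple}

\section{Block numerical ranges of operator matrix functions and spectral enclosures}
\label{sec:block}

In this section we extend Theorem~\ref{thm:main}~(ii) to block numerical ranges of bounded families.

Let $\Hh=\Hh_1\oplus\dots\oplus\Hh_n$. By an \emph{operator matrix} we mean an operator $\Aa=(A_{ij})_{i,j=1}^n$ in $\Hh$ whose domain has the form $\Dd_1\oplus\dots\oplus\Dd_n$ with dense subspaces $\Dd_i\subseteq\Hh_i$. Its \emph{block numerical range} $W^n(\Aa)$ is the set of eigenvalues of all matrices
\[
\Aa_f:=\big((A_{ij}f_j,f_i)\big)_{i,j=1}^n,\qquad f_i\in\Dd_i,\quad\norm{f_i}=1.
\]
If $\Aa$ is bounded, then $\sigma(\Aa)\subseteq\overline{W^n(\Aa)}$, see \cite{TW}. For a family $\Ll=(L_{ij})_{i,j=1}^n$ of operator matrices one sets $W^n(\Ll):=\{\lambda\in\Omega:0\in W^n(\Ll(\lambda))\}$.

\begin{thm}\label{thm:block}
Let $\Ll$ be a holomorphic family of bounded $n\times n$ operator matrices. Suppose that one of the following holds:
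\begin{enumerate}
\item $\rho(\Ll)\not\subseteq W^n(\Ll)$;
\item $n\le2$ and $\rho(\Ll)\neq\emptyset$.
\end{enumerate}
Then $\sigma(\Ll)\subseteq\overline{W^n(\Ll)}$.
\end{thm}

\begin{rem}
If $\overline{W^n(\Ll)}\neq\Omega$, then (i) is obviously also necessary. The condition $0\notin\overline{W^n(\Ll(\mu))}$ in \cite{RTW} implies $\mu\in\rho(\Ll)\setminus W^n(\Ll)$, and Example~\ref{ex:pencil}~(i) shows that (i) is strictly weaker already for $n=1$.
\end{rem}

For the proof we need some notation. Let
\[
I_\infty:=\{i:\dim\Hh_i=\infty\},\qquad F:=\bigoplus\nolimits_{i\notin I_\infty}\Hh_i,\qquad\Hh_J:=\bigoplus\nolimits_{i\in J}\Hh_i,\quad J\subseteq I_\infty.
\]
A vector is \emph{homogeneous} if it lies in one of the summands $\Hh_i$, and a \emph{block subspace} is a subspace $M=M_1\oplus\dots\oplus M_n$ with $M_i\subseteq\Hh_i$. We write $P_M$ for the orthogonal projection onto a closed subspace $M$ and $\Aa_M:=P_M\Aa|_{M\cap\dom\Aa}$ for the compression. The first lemma is a variant of the results on principal minors and refinements in \cite{TW}.

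\begin{lem}\label{lem:compr}
Let $\Aa$ be an operator matrix with $0\notin W^n(\Aa)$ and let $M\supseteq F$ be a closed block subspace. Then $\Aa_M$ is injective. If $\Aa$ is bounded, then $(\Aa_M)^*$ is injective as well.
\end{lem}

\begin{proof}
Suppose that $P_M\Aa u=0$ with $0\neq u=(u_i)_i\in M\cap\dom\Aa$. We choose unit vectors $f_i\in\Dd_i$ as follows. If $u_i\neq0$, let $f_i:=u_i/\norm{u_i}$. If $u_i=0$ and $i\in I_\infty$, choose $f_i\perp\Aa u$. If $u_i=0$ and $i\notin I_\infty$, choose $f_i$ arbitrarily; then $f_i\in M$. In all cases $(\Aa u,f_i)=0$, so the vector $(\norm{u_i})_i$ lies in the kernel of $\Aa_f$, a contradiction. The last claim follows since $(\Aa^*)_f=(\Aa_f)^*$.
\end{proof}

Next we use Calkin's construction \cite{Calkin}. Fix a free ultrafilter $\omega$ on $\N$. Let $\widehat\Hh$ be the space of weakly null sequences in $\Hh$, equipped with $\lim_\omega(x_k,y_k)$, modulo the sequences of length $0$. This is an inner product space, it is the orthogonal sum of the spaces $\widehat\Hh_i$, $i\in I_\infty$, and we do not need its completion. A bounded operator $L$ induces an operator $\widehat L$, acting termwise, whose adjoint is $\widehat{L^*}$. If $L$ is compact, then $\widehat L=0$; hence if $L$ is Fredholm, then $\widehat L$ and $\widehat{L^*}$ are injective. If $L$ is not compact, then it is bounded from below on an infinite-dimensional subspace, and an orthonormal double sequence in this subspace shows that $\widehat L$ has infinite rank.

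\begin{lem}\label{lem:complete}
Let $L=(L_{ij})_{i,j\in J}$ be a bounded Fredholm operator in $\Hh_J$, $J\subseteq I_\infty$. Suppose that the directed graph on $J$ with an arrow $j\to i$ whenever $L_{ij}$ is not compact is strongly connected. Then, for every non-zero $f\in\widehat\Hh_J$, there are homogeneous $w_1,\dots,w_m\in\widehat\Hh_J$ with
\[
f\in\ls\{w_1,\dots,w_m\},\qquad\det\big((\widehat Lw_q,w_p)\big)_{p,q=1}^m\neq0.
\]
\end{lem}

\begin{proof}
Call a pair $(M,N)$ of finite-dimensional block subspaces of $\widehat\Hh_J$ \emph{regular} if the form $(\widehat Lx,y)$ is non-degenerate on $M\times N$; then $\dim M=\dim N$. Let $M^0$ be the span of the components of $f$.

First we find a regular pair with $M^0\subseteq M\cap N$. Let $N$ be the smallest block subspace containing $M^0$ and $\widehat LM^0$. The linear map $x\mapsto(\widehat Lx,\cdot)|_N$ from $\widehat\Hh_J$ to the anti-dual of $N$ is injective on $M^0$ because $\widehat L$ is injective, and it is surjective because $\widehat{L^*}$ is injective. So a homogeneous basis of $M^0$ can be extended by homogeneous vectors to a system that is mapped onto a basis. Let $M$ be the span of this system.

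Next we achieve $\dim M_i=\dim N_i$ for all $i\in J$. Let $j\to i$ be an arrow. The subspaces
\[
\{x\in\widehat\Hh_j:\widehat Lx\perp N\}\subseteq\widehat\Hh_j,\qquad\{y\in\widehat\Hh_i:y\perp\widehat LM\}\subseteq\widehat\Hh_i
\]
have finite codimension and $\widehat{L_{ij}}$ has infinite rank. Hence there is $x$ in the first one such that $y:=\widehat{L_{ij}}x$ is a non-zero element of the second one. Then $(\widehat Lx,y)\neq0$, and $(M\dotplus\C x,N\dotplus\C y)$ is again regular. This step raises $\dim M_j-\dim N_j$ by $1$ and lowers $\dim M_i-\dim N_i$ by $1$. The sum of all these differences is $0$ and the graph is strongly connected, so finitely many steps make all of them $0$.

Now choose homogeneous bases $x_1,\dots,x_m$ of $M$ and $y_1,\dots,y_m$ of $N$ such that $x_p$, $y_p$ lie in the same summand for every $p$, and $x_p=y_p$, $p\le l$, is a basis of $M^0$. Set $w_p:=x_p$ for $p\le l$ and $w_p:=z_px_p+y_p$ with $z_p\in\C$ for $p>l$. Then $\det((\widehat Lw_q,w_p))$ is a polynomial in the $z_p$ and $\overline{z_p}$ in which the monomial $z_{l+1}\cdots z_m$ has the coefficient $\det((\widehat Lx_q,y_p))\neq0$. So it is non-zero for a suitable choice of the $z_p$.
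\end{proof}

\begin{proof}[Proof of Theorem \textnormal{\ref{thm:block}}]
Assume that $\lambda_0\in\sigma(\Ll)\setminus\overline{W^n(\Ll)}$. Let $\mu\in\rho(\Ll)$, with $\mu\notin W^n(\Ll)$ in case (i). By Lemma~\ref{lem:compr}, $\Ll(\lambda_0)$ and its adjoint are injective. So $\Ll(\lambda_0)$ is not Fredholm, and $I_\infty\neq\emptyset$.

For $i,j\in I_\infty$ we draw an arrow $j\to i$ if $L_{ij}(\lambda)$ is non-compact for some $\lambda\in\Omega$. By the identity theorem, it is then non-compact outside a discrete subset of $\Omega$. Number the strongly connected components $J_1,\dots,J_r$ of this graph so that there is no arrow from $J_s$ to $J_t$ if $s<t$. Modulo compact operators, $\Ll(\lambda)$ is then upper triangular with respect to $\Hh_{J_1}\oplus\dots\oplus\Hh_{J_r}$. We denote its diagonal blocks by $\Ll_s(\lambda)$, $s=1,\dots,r$, and claim that
\begin{equation}\label{eq:fred}
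\lambda\notin W^n(\Ll),\ \ \Ll_s(\lambda)\text{ upper semi-Fredholm}\ \implies\ \Ll_s(\lambda)\text{ Fredholm}.
\end{equation}
Indeed, the compression of $\Ll(\lambda)$ to $\Hh_{J_s}\oplus F$ then has closed range, so it is invertible by Lemma~\ref{lem:compr}.

Since $\Ll(\lambda_0)$ is not Fredholm, one of its diagonal blocks $\Ll_s(\lambda_0)$ is not Fredholm; we fix this $s$. By \eqref{eq:fred}, there is an orthonormal sequence $\{f_k\}_k\subseteq\Hh_{J_s}$ with
\begin{equation}\label{eq:sing}
\Ll_s(\lambda_0)f_k\to0.
\end{equation}

We first dispose of case (ii) with $r=2$. Then $n=2$, $F=\{0\}$, and we may assume that $J_1=\{1\}$, $J_2=\{2\}$, so that $L_{21}(\mu)$ is compact. Lemma~\ref{lem:compr} with $\dim M=1$ shows that $W(L_{ss})\subseteq W^2(\Ll)$. By Proposition~\ref{prop:bdd}, $L_{ss}(\mu)f_k\to0$ and $L_{ss}(\mu)^*f_k\to0$. Hence $\Ll(\mu)f_k\to0$ if $s=1$, and $\Ll(\mu)^*f_k\to0$ if $s=2$. Both contradict $\mu\in\rho(\Ll)$.

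In all other cases $\Ll_s(\mu)$ is Fredholm. For $r=1$ this is obvious. In case (i), the first diagonal block $\Ll_1(\mu)$ of the triangular Fredholm operator $\Ll(\mu)$ is upper semi-Fredholm, hence Fredholm by \eqref{eq:fred}. Then the compression of $\Ll(\mu)$ to $\Hh_{J_2}\oplus\dots\oplus\Hh_{J_r}$ is Fredholm, and we proceed by induction.

Let $D\subseteq\Omega\setminus W^n(\Ll)$ be an open disc around $\lambda_0$. By Lemma~\ref{lem:compr}, $d_F(\lambda):=\det\Ll(\lambda)_F$ is zero-free on $D$; here $d_F:=1$ if $F=\{0\}$. So we can choose $\nu$ near $\mu$ such that $\Ll_s(\nu)$ is Fredholm, $d_F(\nu)\neq0$ and $L_{ij}(\nu)$ is non-compact for all arrows $j\to i$. Apply Lemma~\ref{lem:complete} to $\Ll_s(\nu)$ and to the class $f\in\widehat\Hh_{J_s}$ of $\{f_k\}_k$. With the resulting vectors $w_p$, set
\[
d(\lambda):=\det\big((\widehat{\Ll_s(\lambda)}w_q,w_p)\big)_{p,q=1}^m.
\]
Then $d(\nu)\neq0$, while $d(\lambda_0)=0$ by \eqref{eq:sing}.

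Represent each $w_p$ by a weakly null sequence $\{w_{p,k}\}_k$ in the corresponding space $\Hh_i$. Let $d_k(\lambda)$ be the determinant of the form $(\Ll(\lambda)\cdot,\cdot)$ on the system that consists of an orthonormal basis of $F$ and of $w_{1,k},\dots,w_{m,k}$. This system spans a block subspace containing $F$. So, by Lemma~\ref{lem:compr}, $d_k$ is zero-free on $D$ or identically zero. The sequence $\{d_k\}_k$ is locally bounded, and $\lim_\omega d_k(\lambda)=d_F(\lambda)d(\lambda)$ because the $w_{p,k}$ tend weakly to $0$. Along a suitable subsequence we thus have $d_k(\lambda_0)\to0$ and $d_k(\nu)\to d_F(\nu)d(\nu)\neq0$. This contradicts Lemma~\ref{lem:hurwitz}.
\end{proof}

The restriction $n\le2$ in Theorem~\ref{thm:block}~(ii) is necessary, even for linear pencils.

\begin{exple}
Let $\mathcal K:=\ell^2(\N)$ and $K:=\diag(1/(2j):j\in\N)$ in $\mathcal K$. Decompose $\ell^2(\Z;\mathcal K)=\Hh_1\oplus\Hh_2\oplus\Hh_3$ according to negative, zero and positive indices, let $\Ss$ be the bilateral shift to the right and
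\[
\Ll(\lambda):=\Ss+\diag(-\lambda I,K,-\lambda I),\quad\lambda\in\C.
\]
Since $\Ss$ is unitary and $\norm{K}<1$, we have $0\in\rho(\Ll)$. The matrix $\Ll(\lambda)$ is lower triangular with diagonal entries $S_{11}-\lambda$, $K$, $S_{33}-\lambda$, where $S_{11}$, $S_{33}$ are contractions. As $(Kg,g)>0$ for $g\ne0$, the set $W^3(\Ll)$ lies in the closed unit disc. For $\abs{\lambda}>1$ the outer diagonal entries are invertible and $K$ is not, so $\lambda\in\sigma(\Ll)$. Adding identity blocks gives a counter-example for every $n\ge3$.
\end{exple}

\section{Spectral enclosures for unbounded operator matrices}
\label{sec:unbdd}

In this section we consider $\Ll(\lambda)=\Aa-\lambda$ with an unbounded operator matrix $\Aa$. Apart from the decomposition of $\dom\Aa$, nothing is assumed about the entries. We use the notation of Section~\ref{sec:block}.

\begin{thm}\label{thm:unbdd}
Every closed $n\times n$ operator matrix $\Aa$ satisfies
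\[
\partial\sigma(\Aa)\subseteq\overline{W^n(\Aa)}.
\]
Hence every component of $\C\setminus\overline{W^n(\Aa)}$ that meets $\rho(\Aa)$ is contained in $\rho(\Aa)$.
\end{thm}

\begin{rem}
In contrast to the results for dominance order $0$ in \cite{Tretter,RT}, here $\partial\sigma(\Aa)$ cannot be replaced by $\app(\Aa)$, see \cite[Ex.~4.5]{GT}. Our proof uses the decomposition of the domain of $\Aa$ itself; it does not cover closures of non-closed operator matrices.
\end{rem}

\begin{proof}[Proof of Theorem \textnormal{\ref{thm:unbdd}}]
Assume that $\lambda_0\in\partial\sigma(\Aa)$ and that the open disc $B_{2r}(\lambda_0)$ does not meet $W^n(\Aa)$. By Lemma~\ref{lem:compr}, $\Aa-\lambda_0$ is injective, so $I_\infty\neq\emptyset$. Put $m:=\dim F+2n^2$.

Let $M$ be a block subspace with $F\subseteq M\subseteq\dom\Aa$ and $\dim M\le m$, and let $d_M(\lambda):=\det(\Aa_M-\lambda)$. By Lemma~\ref{lem:compr}, every eigenvalue $\alpha$ of $\Aa_M$ lies outside $B_{2r}(\lambda_0)$, so that $\abs{\alpha-\lambda}\le3\abs{\alpha-\mu}$ for $\lambda,\mu\in B_r(\lambda_0)$. Hence
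\begin{equation}\label{eq:harnack}
0<\abs{d_M(\lambda)}\le3^m\abs{d_M(\mu)},\quad\lambda,\mu\in B_r(\lambda_0).
\end{equation}

Write $R(\lambda):=(\Aa-\lambda)^{-1}$ and fix $\mu\in\rho(\Aa)\cap B_r(\lambda_0)$. Let $\lambda\in\rho(\Aa)\cap B_r(\lambda_0)$, and let $h_j\in\Hh_j$, $j\in I_\infty$, be unit vectors. We choose $M$ to be the span of $F$ and of all components of the vectors $R(\lambda)h_j$, $R(\mu)h_j$. Then $M\subseteq\dom\Aa$ and $\dim M\le m$. With $p_j:=P_Mh_j\in M_j$ we have
\[
(\Aa_M-\nu)^{-1}p_j=R(\nu)h_j,\quad\nu\in\{\lambda,\mu\}.
\]
In particular, $p_j\neq0$ and $(R(\nu)h_j,h_i)=((\Aa_M-\nu)^{-1}p_j,p_i)$. For $J\subseteq I_\infty$, the space $M':=M\ominus\ls\{p_j:j\in J\}$ is a block subspace containing $F$, and Jacobi's formula for the minors of an inverse matrix gives
\[
\det\big((R(\nu)h_j,h_i)\big)_{i,j\in J}=\frac{d_{M'}(\nu)}{d_M(\nu)}\prod_{j\in J}\norm{p_j}^2,\quad\nu\in\{\lambda,\mu\}.
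\]
Applying \eqref{eq:harnack} to $M$ and $M'$, we conclude that
\[
\big|\det\big((R(\lambda)h_j,h_i)\big)_{i,j\in J}\big|\le9^m\big|\det\big((R(\mu)h_j,h_i)\big)_{i,j\in J}\big|\le9^m\norm{R(\mu)}^{\abs{J}}.
\]
So the coefficients of the characteristic polynomial of $((R(\lambda)h_j,h_i))_{i,j\in I_\infty}$ are bounded independently of $\lambda$ and of the $h_j$. Thus its eigenvalues are bounded in modulus by a constant $C>0$. This means that the block numerical range of the compression $R_\infty(\lambda)$ of $R(\lambda)$ to $\Hh_{I_\infty}$ is bounded by $C$. As $R_\infty(\lambda)$ is a bounded operator matrix, its spectral radius is at most $C$.

Since $\lambda_0\in\partial\sigma(\Aa)$, we can choose $\lambda$ with $\abs{\lambda-\lambda_0}<1/C$. Then $I-(\lambda_0-\lambda)R_\infty(\lambda)$ is invertible. Hence the injective operator
\[
(\Aa-\lambda_0)R(\lambda)=I-(\lambda_0-\lambda)R(\lambda)
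\]
is a finite rank perturbation of an invertible operator, and so it is bijective. Therefore $\lambda_0\in\rho(\Aa)$, a contradiction.
\end{proof}

As an application, we obtain the enclosure of the spectrum in \cite[Thm.~6.1]{GT} without any of the four alternative dominance and maximality assumptions made there. For $\tau\in[0,\pi/2]$, let $\Sigma_\tau$ be the closed sector around $\R_+$ with vertex $0$ and semi-angle $\tau$.

\begin{cor}
Let $\Aa$ be a $2\times2$ operator matrix with $A_{21}\subseteq A_{12}^*$ and
\[
\re W(A_{22})\le\delta<0<\alpha\le\re W(A_{11}),\qquad W(A_{11})\cup W(-A_{22})\subseteq\Sigma_\tau,
\]
and let $\Sigma:=\{z\in\Sigma_\tau\cup(-\Sigma_\tau):\re z\notin(\delta,\alpha)\}$. If $\rho(\Aa)\not\subseteq\Sigma$, then $\sigma(\Aa)\subseteq\Sigma$.
\end{cor}

\begin{proof}
Each matrix $\Aa_f$ has diagonal entries $a\in W(A_{11})$, $d\in W(A_{22})$ and complex conjugate off-diagonal entries. So an eigenvector $(u,v)$ with eigenvalue $z$ satisfies $(a-z)\abs{u}^2=\overline{(d-z)}\abs{v}^2$. Taking real parts, we find $\re z\notin(\delta,\alpha)$. Moreover,
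\[
(\abs{u}^2-\abs{v}^2)\re z+\ii(\abs{u}^2+\abs{v}^2)\im z=a\abs{u}^2-\overline{d}\abs{v}^2\in\Sigma_\tau,
\]
which implies $z\in\Sigma_\tau\cup(-\Sigma_\tau)$. Hence $\overline{W^2(\Aa)}\subseteq\Sigma$. Since $\C\setminus\Sigma$ is connected and $\Aa$ is closed because $\rho(\Aa)\ne\emptyset$, Theorem~\ref{thm:unbdd} applies.
\end{proof}

Our last example shows that Theorems~\ref{thm:block} and~\ref{thm:unbdd} have no common extension to all families of type (A), in contrast to the case $n=1$.

\begin{exple}
Let $S$ be the unilateral shift and $N:=\diag(4^j:j\in\N)$ in $\ell^2(\N)$. The linear pencil
\[
\Ll(\lambda):=\begin{pmatrix}I&N\\0&(I+2\lambda S)N\end{pmatrix},\quad\dom\Ll(\lambda):=\ell^2(\N)\oplus\dom N,\quad\lambda\in\C,
\]
is of type (A). It is invertible exactly when $I+2\lambda S$ is, so $\sigma(\Ll)=\{\lambda:\abs{\lambda}\ge1/2\}$. For $f\in\dom N$ and $g:=N^{1/2}f$ we have
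\[
((I+2\lambda S)Nf,f)=\norm{g}^2+\lambda(Sg,g).
\]
Hence $W^2(\Ll)\subseteq\{\lambda:\abs{\lambda}\ge1\}$, and $\partial\sigma(\Ll)$ does not meet $\overline{W^2(\Ll)}$.
\end{exple}

\begin{thebibliography}{99}

\bibitem{AGKTW}
{\sc Aydi, R., Gernandt, H., Kchaou, O., Trunk, C., and Wilson, M.}
Block numerical ranges for linear relations. arXiv:2610.04431 (2026).

\bibitem{Calkin}
{\sc Calkin, J.~W.}
Two-sided ideals and congruences in the ring of bounded operators in Hilbert space. {\em Ann. of Math. (2) 42} (1941), 839--873.

\bibitem{DHM}
{\sc Derkach, V., Hassi, S., and Malamud, M.}
Invariance theorems for Nevanlinna families. arXiv:1503.05606 (2015).

\bibitem{GT}
{\sc Gerhat, B., and Tretter, C.}
Pseudo numerical ranges and spectral enclosures. {\em Complex Anal. Oper. Theory 16} (2022); arXiv:2204.03584.

\bibitem{Kato}
{\sc Kato, T.}
{\em Perturbation Theory for Linear Operators}. Springer, Berlin, 1995.

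\bibitem{Markus}
{\sc Markus, A.~S.}
{\em Introduction to the Spectral Theory of Polynomial Operator Pencils}. American Mathematical Society, Providence, RI, 1988.

\bibitem{MMW}
{\sc Mehl, C., Mehrmann, V., and Wojtylak, M.}
Spectral theory of infinite dimensional dissipative Hamiltonian systems. arXiv:2405.11634 (2024).

\bibitem{RTW}
{\sc Radl, A., Tretter, C., and Wagenhofer, M.}
The block numerical range of analytic operator functions. {\em Oper. Matrices 8} (2014), 901--934.

\bibitem{RT}
{\sc Rasulov, T.~H., and Tretter, C.}
Spectral inclusion for unbounded diagonally dominant $n\times n$ operator matrices. {\em Rocky Mountain J. Math. 48} (2018), 279--324.

\bibitem{Tretter}
{\sc Tretter, C.}
Spectral inclusion for unbounded block operator matrices. {\em J. Funct. Anal. 256} (2009), 3806--3829.

\bibitem{TW}
{\sc Tretter, C., and Wagenhofer, M.}
The block numerical range of an $n\times n$ block operator matrix. {\em SIAM J. Matrix Anal. Appl. 24} (2003), 1003--1017.

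\end{thebibliography}

\end{document}
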